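\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{subclaim}{Claim}[theorem]
\newenvironment{subproof}{\noindent{\it Proof of claim.}}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\mass}{\operatorname{M}}
\newcommand{\fil}{\operatorname{Fill}}
\newcommand{\NO}{\operatorname{NO}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\restr}{\mathbin{\llcorner}}

\title{Flat norm decomposition of integral currents\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

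\begin{document}
\maketitle

\begin{abstract}
The flat norm of an integral $d$-current in $\R^n$ can be computed with real or with integral decompositions. The two values agree in codimension 1, and their ratio was recently shown to be bounded in terms of $d$ and $n$ in general. We prove that the largest ratio is at least $c\,(\sqrt{\min\{d,n-d\}}+\log d)$ for $1\le d\le n-2$, where $c>0$ is absolute. It therefore grows polynomially in the middle dimension, and it is unbounded already in codimension 2. The same lower bound holds for the saving obtained by doubling the boundary in the least area problem, for cycles of codimension at least 3. The examples come from products of a periodic nonorientable minimal surface and from symmetric matrices with a repeated eigenvalue.
\end{abstract}

\section{Introduction}

Currents extend the notion of an oriented surface, and the flat norm is the usual way of measuring them. It writes a $d$-current $T$ as $X+\partial S$ and charges the total mass $\mass(X)+\mass(S)$. If $T$ is integral, we may minimize this cost over all decompositions, obtaining $\F(T)$, or over integral ones only, obtaining $\F_\Z(T)$. The first problem is the convex relaxation of the second. What the relaxation can lose is measured by the \emph{integrality gap}
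\[
G(d,n)=\sup\{\F_\Z(T)/\F(T)\mid T\neq0\text{ is an integral $d$-current in }\R^n\}.
\]

The main theorem of Ibrahim's dissertation \cite[Chapter 3]{Ib} (see also \cite{IKV}) says that $G(d,d+1)=1$. It is proved there for $d=1$, and for larger $d$ assuming a triangulation conjecture. In higher codimension the gap can exceed 1 \cite[Corollary 4.3]{IKV}. This follows from the least area examples of L.~C.~Young \cite{LCY}, Morgan \cite{Mo} and White \cite{Wh}, in which a multiple of a curve is disproportionately cheap to fill. R.~Young \cite{RY} bounded the saving for each fixed multiple. Building on his theorem, Gennaioli, Marinucci, Rindler and Turnbull \cite[Corollary 1.2]{GMRT} have now proved that $G(d,n)<\infty$ for all $d$ and $n$.

The constants in \cite{RY,GMRT} depend on the dimension, whereas the codimension 1 result is the same in every dimension. One might hope for an absolute bound on $G(d,n)$, or at least for a bound depending only on $n-d$. We show that neither exists. For $1\le d\le n-2$, Theorem \ref{thm:main} gives
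\begin{equation}\label{eq:intro}
G(d,n)\ \ge\ c\left(\sqrt{\min\{d,n-d\}}+\log d\right)
\end{equation}
with an absolute constant $c>0$. In particular,
\[
G(\lfloor n/2\rfloor,n)\ge c\sqrt n\qquad\text{and}\qquad G(n-2,n)\ge c\log n
\]
after adjusting $c$. So among positive codimensions, only codimension 1 admits a dimension-free version of Ibrahim's theorem, even if a constant factor is allowed.

The cheap real decompositions in our examples are half-integral. As a result the same lower bound applies to the constant in R.~Young's inequality $\fil(T)\le C\fil(2T)$ for cycles of codimension at least 3. This range cannot be enlarged, since Federer \cite{Fe74} showed that $\fil(2T)=2\fil(T)$ for cycles of codimension at most 2. We do not prove upper bounds matching \eqref{eq:intro}.

\subsection{Definitions}

We follow \cite{Fe}, and all currents have compact support. For an integral $d$-current $T$,
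\[
\F(T)=\min\{\mass(X)+\mass(S)\mid T=X+\partial S\},
\]
and $\F_\Z(T)$ is the same minimum over integral $X$ and $S$. Halving or doubling a decomposition shows that
\begin{equation}\label{eq:trivial}
2\F(T)\le\F_\Z(2T)\le2\F_\Z(T).
\end{equation}
For an integral cycle $T$ of dimension $d\ge1$, let $\fil(T)$ be the least mass of an integral current with boundary $T$. Put
\[
\Gamma(d,n)=\sup\{2\fil(T)/\fil(2T)\mid T\ne0\text{ is an integral $d$-cycle in }\R^n\}\ \ge 1 .
\]

Two integral $m$-cycles are \emph{congruent} if their difference is twice an integral cycle. For an integral $m$-cycle $Y$, let $\mass_2(Y)$ be the $\Hm^m$ measure of the set where $Y$ has odd multiplicity. As in \cite{RY}, the \emph{nonorientability} $\NO(Y)$ is the infimum of $\mass(Z)$ over all $Z$ congruent to $Y$.

We write $Q_R$ for the cube $[-R,R]^n$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Constants implicit in $O(\cdot)$ may depend on everything except $R$.

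\subsection{Overview}

Following \cite{LCY,RY}, we reduce the problem to finding cycles $Y$ with $\NO(Y)$ much larger than $\mass_2(Y)$. We give two constructions. Both are periodic, and they are cut off only after the dimension is fixed, so that the cutoff costs nothing in the limit.

The first is a product of $K$ copies of a nonorientable minimal surface. Making this product orientable requires a cut whose size is at least $c\sqrt K$ times the volume. The estimate is analogous to the lower bound for foams on a torus (see \cite{FKO}). Because the surface is minimal, the product has a tube of radius independent of $K$ from which projection expands volume by a bounded factor. A competitor must then pay for a cut at every distance in this tube. Volume control of retractions is also the basis of Lawlor's criterion for minimizing cones \cite{La}.

The second construction has codimension 2. It starts from the set of symmetric $N\times N$ matrices whose $p$th and $(p+1)$st eigenvalues coincide, which has Gaussian volume at most $CN$ for suitable $p$. A real eigenvector changes sign around such a degeneracy, a classical fact (see \cite{Ar}). We use these sign changes to produce disks that every congruent cycle must cross. There are $\ell^2$ mutually orthogonal families of disks of size about $\ell/\sqrt N$, so each of about $\log N$ scales $\ell$ forces mass of order $N$. The resulting logarithm resembles the one in Anderson's orthogonality catastrophe \cite{An}. A periodic map then transfers the example from Gaussian to Lebesgue measure.

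\section{Preliminaries}

For comparison we first record the codimension 1 case. Rounding by level sets, a known device \cite{Fe74,DI}, proves it without triangulations, and we claim no novelty for it. It is used only in Corollary \ref{cor:codim}.

\begin{proposition}\label{prop:codim1}
$G(n-1,n)=1$ for all $n\ge2$.
\end{proposition}
\begin{proof}
Let $T=X+\partial S$ be optimal. Then $S$ is a normal $n$-current, so it is given by a $BV$ function $f$. For $0<t<1$, let $S_t$ be given by $f_t=\lfloor f+t\rfloor$. We have $\int_0^1|f_t|\,dt=|f|$, and the coarea formula gives $\int_0^1\|\partial S_t\|\,dt\le\|\partial S\|$ as measures. So $S_t$ is integral for almost every $t$, and $\int_0^1\|T-\partial S_t\|\,dt\le\|X\|$ off the rectifiable set carrying $T$.

On that set, $\partial S$ has multiplicity $f^+-f^-$, where $f^\pm$ are the traces, and $\partial S_t$ has multiplicity $\lfloor f^++t\rfloor-\lfloor f^-+t\rfloor$. As a function of $t$, the latter has mean $f^+-f^-$ and takes at most two consecutive integer values. Its difference from the integer multiplicity of $T$ thus does not change sign, and the same inequality holds here too. So the mean cost of the decompositions $T=(T-\partial S_t)+\partial S_t$ is at most $\F(T)$.
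\end{proof}

The next lemma is the link between doubling and nonorientability that underlies \cite{LCY,RY}.

\begin{lemma}\label{lem:NO}
Let $Y$ be an integral $m$-cycle in $\R^n$ with $m\ge2$, and let $L>0$. If $\NO(Y)>(L+1)\mass_2(Y)$, then $\Gamma(m-1,n)\ge L$.
\end{lemma}
\begin{proof}
There is a rectifiable current $U$ with $\mass(Y+2U)=\mass_2(Y)$. Integral currents are dense in mass among rectifiable ones, so there is an integral $U$ such that $V=Y+2U$ satisfies $(L+1)\mass(V)<\NO(Y)$. Put $T=\partial U$, so that $\partial V=2T$. If $U'$ is an integral filling of $T$, then $V-2U'$ is congruent to $Y$. Hence
\[
2\mass(U')\ge\NO(Y)-\mass(V)>L\mass(V)\ge L\fil(2T).
\]
In particular $U'\neq0$, so $T\ne0$.
\end{proof}

\begin{lemma}\label{lem:mono}
For $1\le d\le n-2$, both $\Gamma(d,n+1)$ and $\Gamma(d+1,n+1)$ are at least $\Gamma(d,n)$.
\end{lemma}
\begin{proof}
The first statement follows by projecting fillings onto $\R^n$. For the second, let $U$ and $V$ be least mass integral fillings of $T$ and $2T$, and choose an integral $W$ with $\partial W=2U-V$. Let $T'=\partial(U\times[0,h])$. Slicing by the last coordinate gives $\fil(T')\ge h\fil(T)$. The current
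\[
2U\times[0,h]-\partial(W\times[0,h])=V\times[0,h]\pm W\times\partial[0,h]
\]
fills $2T'$ with mass at most $h\fil(2T)+2\mass(W)$. Let $h\to\infty$.
\end{proof}

Periodic boundaries can be truncated as follows.

\begin{lemma}\label{lem:trunc}
Let $B$ be the lift to $\R^n$ of a finite sum of Lipschitz $(m+1)$-simplices on a flat torus. Let $A$ be the sum of the simplices with odd coefficient in $\partial B$. Let $B_R$ be the integral current formed by the simplices of $B$ that meet $Q_R$, and put $Y_R=\partial B_R$. Then $Y_R$ and $A$ have the same multiplicities modulo 2 in $Q_R$. Outside $Q_R$, the set where $Y_R$ has odd multiplicity has measure $O(R^{n-1})$.
\end{lemma}
\begin{proof}
An $m$-simplex meeting $Q_R$ has the same coefficient in $\partial B_R$ as in $\partial B$. Only $O(R^{n-1})$ simplices of $B_R$ leave $Q_R$, and their faces have uniformly bounded measure.
\end{proof}

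We need linking numbers for arbitrary integral cycles. Let $Z$ be an integral $(n-2)$-cycle and $\beta$ an integral 1-cycle in $\R^n$, and let $s(y,y')=y-y'$. By the constancy theorem, exactly one $n$-current has boundary $s_\#(Z\times\beta)$. It is integral, and we denote its multiplicity by $\lk(Z,\beta)\in L^1(\R^n;\Z)$. This function is additive in $Z$ and in $\beta$.

\begin{lemma}\label{lem:link}
{\rm(a)} If $Z=\partial B$ for a sum $B$ of $C^1$ simplices and $\beta$ is a piecewise smooth loop, then for almost every $h$ the number $\lk(Z,\beta)(h)$ has the parity of the number of crossings of $\beta+h$ with $B$.

{\rm(b)} If $F$ is a Lipschitz map from the unit disk $\disk$ to $\R^n$ and $\chi\ge0$ is a Borel function, then
\[
\int\chi\,|\lk(Z,F_\#\partial\disk)|\le\int_\disk\int\chi(y-F(w))\,|\vec Z(y)\wedge\partial_1F(w)\wedge\partial_2F(w)|\,d\|Z\|(y)\,dw .
\]
\end{lemma}
\begin{proof}
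Up to sign, the $n$-current defining $\lk$ is $s_\#(B\times\beta)$ in (a) and $s_\#(Z\times F_\#\disk)$ in (b). Both statements follow from the area formula.
\end{proof}

Finally we state two published results. Let $\Sym_N$ be the space of real symmetric $N\times N$ matrices with the Frobenius norm, and let $D=N(N+1)/2$ be its dimension.

\begin{theorem}[Volume of the discriminant, {\cite[Theorem 1.1]{BKL}}]\label{thm:BKL}
The unit matrices in $\Sym_N$ with a repeated eigenvalue form an algebraic set of dimension $D-3$ and volume $\binom N2\Hm^{D-3}(S^{D-3})$.
\end{theorem}

\begin{theorem}[$C^1$ triangulation, {\cite[Theorems 1.1, 2.2 and 3.1]{OS}}]\label{thm:OS}
A compact semialgebraic set has a finite triangulation in which each closed simplex is parametrized by a $C^1$ map and finitely many prescribed closed semialgebraic subsets are subcomplexes.
\end{theorem}

\section{Results}

\subsection{Products of a minimal surface}

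Our first construction needs a single fixed surface. We obtain it from the Weierstrass representation of periodic minimal surfaces (compare \cite{Me}).

\begin{lemma}\label{lem:surface}
There are a lattice $\Lambda\subset\R^4$ and a closed embedded minimal surface in $\R^4/\Lambda$ whose preimage $P\subset\R^4$ is nonorientable.
\end{lemma}
\begin{proof}
Let $\mathcal X\subset\mathbb{CP}^3$ be the curve $\sum z_j^2=\sum z_j^3=0$. The gradients of the two equations are dependent only if all nonzero coordinates are equal, which the first equation excludes. So $\mathcal X$ is a smooth complete intersection. By adjunction it is a canonical curve of genus 4, and in particular it is not hyperelliptic. Complex conjugation $\iota$ acts on $\mathcal X$ without fixed points. The quotient $P_0=\mathcal X/\iota$ has Euler characteristic $-3$, so it is a sphere with five crosscaps.

There is a basis of holomorphic 1-forms with $[\omega_1:\dots:\omega_4]=[z_1:\dots:z_4]$, unique up to a common scalar. The forms $\overline{\iota^*\omega_j}$ have the same property, so after rescaling we may assume $\iota^*\omega_j=\overline{\omega_j}$. The harmonic forms $\alpha_j=\operatorname{Re}\omega_j$ then descend to $P_0$. They are independent, so they form a basis of $H^1(P_0;\R)$, and their periods form a lattice $\Lambda$. Integrating $\alpha=(\alpha_j)$ gives a map $P_0\to\R^4/\Lambda$. The $\omega_j$ have no common zero and $\sum\omega_j^2=0$, so this map is a conformal harmonic immersion. Thus it is minimal.

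Suppose two points of $P_0$ have the same image. They are then joined by a path along which $\int\alpha=0$. Lift it to a path $\eta$ in $\mathcal X$ from $a$ to $b$. We get $\int_\eta\omega_j+\int_{\iota\eta}\omega_j=0$ for all $j$. By Abel's theorem, the divisors $a+\iota a$ and $b+\iota b$ are linearly equivalent. They are equal because $\mathcal X$ is not hyperelliptic. So the two points coincide, and the map is an embedding.

The sum of the cores of the five crosscaps is a torsion class in $H_1(P_0;\Z)$. A loop in this class has zero periods, so it lifts to a closed loop in $P$. It reverses orientation because five is odd.
\end{proof}

\begin{theorem}\label{thm:product}
$\Gamma(2K-1,4K)\ge c\sqrt K$ for all $K\ge1$.
\end{theorem}
\begin{proof}
Fix $P$ as in Lemma \ref{lem:surface}, so that constants depending only on $P$ are absolute. The covering $\R^4/2\Lambda\to\R^4/\Lambda$ induces the zero map on $H^2(\,\cdot\,;\Z/2)$. By Poincar\'e duality, a smooth triangulation of $P/2\Lambda$ bounds a Lipschitz chain modulo 2. Lemma \ref{lem:trunc} gives integral 2-cycles $Y_R$ whose multiplicity in $Q_R$ is odd exactly on $P$, up to a null set.

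Let $P_R$ be the part of $P$ in the interior of $Q_{R-1}$, and let $a_R$ be its area, which has order $R^4$. Then $\mass_2(Y_R)=a_R+O(R^3)$. So for $R$ large in terms of $K$, the product $Y=Y_R\times\dots\times Y_R$ of $K$ factors satisfies
\begin{equation}\label{eq:prodsize}
\mass_2(Y)=\mass_2(Y_R)^K\le2a_R^K .
\end{equation}
Let $Z$ be congruent to $Y$. In $Q_R^K$, its multiplicity is odd exactly on $P^K$.

\begin{subclaim}\label{cl:retract}
There is an integral $2K$-current $W$ in $P^K$ that has odd multiplicity almost everywhere on $P_R^K$ and satisfies $\mass(\partial W)\le C\mass(Z)$.
\end{subclaim}
\begin{subproof}
Let $\kappa$ bound the principal curvatures of $P$ in all unit normal directions. Fix $s_0\in(0,1)$ smaller than the reach of $P$, with $\kappa s_0\le1/2$. Let $u$ be the distance to $P^K$. On $\{u\le s_0\}$ the nearest point projection $\Pi$ onto $P^K$ is smooth and acts factor by factor.

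Consider a point $(x_i+\nu_i)_{i\le K}$ of this tube, with $\nu_i$ normal to $P$ at $x_i$. Since $P$ is minimal, its shape operator in direction $\nu_i$ has eigenvalues $\pm\kappa_i$, where $0\le\kappa_i\le\kappa|\nu_i|$. The nonzero singular values of the differential of $\Pi$ are the $2K$ numbers $(1\pm\kappa_i)^{-1}$. Since $\sum\kappa_i^2\le1/4$, their product is
\[
\prod_i(1-\kappa_i^2)^{-1}\le\Big(1-\sum_i\kappa_i^2\Big)^{-1}\le\frac43 .
\]
Each of them is at least $2/3$. Hence $\Pi$ expands $(2K-1)$-dimensional volume by a factor of at most 2.

By slicing, there is $s\in(0,s_0)$ such that $Z_s=Z\restr\{u<s\}$ is integral and $\mass(\partial Z_s)\le\mass(Z)/s_0$. Put $W=\Pi_\#Z_s$, so that $\mass(\partial W)\le2\mass(Z)/s_0$. The part of the tube above $P_R^K$ lies in $Q_R^K$. There $Z_s$ is the sum of a multiplicity one current on $P^K$, which $\Pi$ fixes, and twice a rectifiable current. So $W$ has odd multiplicity on $P_R^K$.
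\end{subproof}

\begin{subclaim}\label{cl:cut}
$\mass(\partial W)\ge c\sqrt K\,a_R^K$ for large $R$.
\end{subclaim}
\begin{subproof}
In each oriented chart of $P^K$, the current $W$ is given by a $BV$ function $\theta$, and $\|\partial W\|$ is its variation measure. Let $\mu_i$ be the variation measure of $\theta$ along the $i$th factor. It does not depend on the chart. The factors are orthogonal, so the Cauchy--Schwarz inequality gives
\[
\mu_1+\dots+\mu_K\le\sqrt K\,\|\partial W\| .
\]

Fix a compact smooth M\"obius band in $P$. For large $R$, the set $P_R$ contains at least $c\,a_R$ disjoint lattice translates of it. Let the $i$th coordinate range over one of these, and fix the other coordinates at a point of $P_R^{K-1}$. For almost every such point, $\theta$ defines a $BV$ function on the orientation cover of the band, which is an annulus. This function changes sign under the deck transformation, so it has mean zero. Its absolute value is at least 1. By the Poincar\'e inequality on the annulus, its variation is at least $c$.

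Now sum over the bands and integrate over the other coordinates, using the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}. This gives $\mu_i(P_R^K)\ge c\,a_R^K$ for each $i$, and the claim follows.
\end{subproof}

The two claims and \eqref{eq:prodsize} give $\NO(Y)\ge c\sqrt K\,\mass_2(Y)>0$. The theorem follows from Lemma \ref{lem:NO} for large $K$, and from $\Gamma\ge1$ for the remaining $K$.
\end{proof}

\subsection{Repeated eigenvalues}

Throughout this subsection $N\ge20$, $D=N(N+1)/2$ and $n=3D$. Let $\gamma$ be the standard Gaussian measure on $\Sym_N$, and let $\mathcal B=\{x\in\Sym_N\mid|x|\le2\sqrt D\}$. Write $\lambda_1\le\dots\le\lambda_N$ for the eigenvalues, and put
\[
\Delta_p=\{\lambda_p=\lambda_{p+1}\},\qquad v_p=\frac{\Hm^{D-3}(\Delta_p\cap S^{D-1})}{\Hm^{D-3}(S^{D-3})}.
\]
Each $\Delta_p$ is a closed semialgebraic cone of codimension 2, and different ones meet in higher codimension. So $\sum_pv_p=\binom N2$ by Theorem \ref{thm:BKL}. Off $\Delta_p$, the eigenspaces of $\lambda_1,\dots,\lambda_p$ span a vector bundle of rank $p$. We call a loop in $\Sym_N\setminus\Delta_p$ \emph{odd} if it reverses the orientation of this bundle.

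We first construct a large family of disks whose total weight, tested against any simple 2-covector, is bounded.

\begin{lemma}\label{lem:disks}
There are an index $p$ with $v_p\le CN$, finitely many weights $b_\tau>0$, events $E_\tau$ of probability at least $1/2$, and random smooth maps $f_\tau:\disk\to\Sym_N$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\sum_\tau b_\tau\ge cN\log N$.
\item[\rm(b)] Almost surely on $E_\tau$, the map $f_\tau$ takes values in $\mathcal B$, and its boundary traverses a real analytic odd loop four times.
\item[\rm(c)] For each $w\in\disk$ and all Borel vector fields $\xi_1,\xi_2$ on $\mathcal B$,
\[
\sum_\tau b_\tau\,\E\Big[1_{E_\tau}\big|\big\langle(\xi_1\wedge\xi_2)(f_\tau(w)),\,\partial_1f_\tau(w)\wedge\partial_2f_\tau(w)\big\rangle\big|\Big]\le C\int_{\mathcal B}|\xi_1||\xi_2|\,d\gamma .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A matrix with law $\gamma$ can be written as $OHO^T$, where $H=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ and $O$ is an independent Haar distributed orthogonal matrix. We use the standard bound $\E(\lambda_N-\lambda_1)\le C\sqrt N$.

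Let $\ell$ range over the powers of 4 in $[1,N/20]$, and let $J\ge c\log N$ be their number. For $N/4\le p\le3N/4$, put $\delta_{p,\ell}=\E(\lambda_{p+4\ell}-\lambda_{p-4\ell})$. Each gap between consecutive eigenvalues occurs in at most $8\ell$ of these differences, so $\sum_p\delta_{p,\ell}\le C\ell\sqrt N$. By averaging over $p$, we can fix $p$ such that $\delta_\ell=\delta_{p,\ell}$ satisfies
\[
\frac{v_p}N+\frac1J\sum_\ell\frac{\sqrt N\,\delta_\ell}{\ell}\le C .
\]
Then $v_p\le CN$, and Jensen's inequality gives $\sum_\ell\ell^2\delta_\ell^{-2}\ge cNJ$.

For each $\ell$, take the $\ell^2$ triples of indices
\[
\tau=(p-i,\ p+j,\ p+i+j),\qquad \ell\le i,j<2\ell .
\]
Give them weight $b_\tau=\delta_\ell^{-2}$, which proves (a). Let $E_\tau$ be the event that $|H|\le2\sqrt D$ and $\lambda_{p+4\ell}-\lambda_{p-4\ell}\le4\delta_\ell$. It depends only on $H$, and it has probability at least $1/2$ by Markov's inequality.

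Rotation through $4\pi$ is a contractible loop in $SO(3)$. So we can fix a smooth map $g:\disk\to SO(3)$ such that $g(\cos\vartheta,\sin\vartheta)$ rotates the first two coordinates through $2\vartheta$. Let $g_\tau$ be $g$ acting on the three coordinates in $\tau$, and define
\[
f_\tau(w)=O\,g_\tau(w)\,H\,g_\tau(w)^T\,O^T .
\]
This matrix has the same eigenvalues and norm as $H$. Almost surely it is not in $\Delta_p$. Rotation through $\pi$ commutes with $H$, so the boundary of $f_\tau$ traverses one loop four times. Along that loop, the eigenvectors numbered $p-i$ and $p+j$ return with the opposite sign, and the others are fixed. Exactly one of these two is among the first $p$, so the loop is odd. This proves (b).

Let $V_\tau\subset\Sym_N$ be the three-dimensional space of matrices supported on the off-diagonal positions with both indices in $\tau$. Triples of different scales are disjoint. Within one scale the three entries lie in disjoint ranges, and any two of them determine the third. So distinct triples share at most one index, and the spaces $V_\tau$ are mutually orthogonal.

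Put $O'=Og_\tau(w)$. For $r=1,2$ we have
\[
\partial_rf_\tau(w)=O'\,[g_\tau^{-1}\partial_rg_\tau,H]\,O'^T .
\]
This vector lies in $O'V_\tau O'^T$, and on $E_\tau$ its norm is at most $C\delta_\ell$. For fixed $w$ and $\tau$, the pair $(O',H)$ has the same law as $(O,H)$. Write $x=OHO^T$, and let $\pi_\tau$ be the orthogonal projection onto $OV_\tau O^T$. The left side of (c) is then at most
\[
C\,\E\Big[1_{\mathcal B}(x)\sum_\tau|\pi_\tau\xi_1(x)|\,|\pi_\tau\xi_2(x)|\Big].
\]
By orthogonality and Cauchy--Schwarz, the inner sum is at most $|\xi_1(x)||\xi_2(x)|$.
\end{proof}

The next lemma replaces Gaussian measure by Lebesgue measure, losing only absolute constants.

\begin{lemma}\label{lem:flat}
There is a continuous map $\Phi:\R^n\to\Sym_N$ that is semialgebraic on $[0,2]^n$, is invariant under reflection in the hyperplanes $y_j\in2\Z$, and has the following properties.
\begin{enumerate}
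\item[\rm(a)] The set $\Sigma=\Phi^{-1}(\Delta_p)$ satisfies $\Hm^{n-2}(\Sigma\cap[0,2]^n)\le Cv_p2^n$.
\item[\rm(b)] There is a periodic measure $\nu$ on $\R^n$ of mean density 1, and for $\nu$-almost every $z$ a $C$-Lipschitz map $\sigma_z:\mathcal B\to z+Q_1$ with $\Phi\circ\sigma_z=\mathrm{id}$. These maps are smooth on each closed orthant of a fixed orthonormal basis. The image of $\nu\times(\gamma\restr\mathcal B)$ under $(z,x)\mapsto\sigma_z(x)$ is at most Lebesgue measure.
\end{enumerate}
\end{lemma}
\begin{proof}
We build each coordinate of $\Phi$ from three real variables. Let $\gamma_1$ be the standard Gaussian density on $\R$, and let $t_*=2\sqrt D+1$. On $[-t_*,t_*]$, the normalized restriction of $\gamma_1$ lies strictly between $\gamma_1$ and $2\gamma_1$. By approximation there is an even polynomial $q$ that is a probability density on this interval and satisfies $\gamma_1\le q\le2\gamma_1$ there. Define
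\[
\rho(t)=\Big(2\int_t^{t_*}q\Big)^{1/3}\qquad(0\le t\le t_*),
\]
and let $\psi:[0,1]\to[0,t_*]$ be the inverse function. Note that $|\rho'|=2q/(3\rho^2)$. The tail bound $\int_t^\infty\gamma_1\le\sqrt{\pi/2}\,\gamma_1(t)$ gives $\rho^3\le6q$. For $t\le t_*-1$ we also have $\rho(t)^3\ge2\gamma_1(t+1)$. Hence
\begin{equation}\label{eq:derivs}
|\psi'(r)|\le\frac9r\quad(0<r\le1),\qquad
|\rho'(t)|\le\frac{C\gamma_1(t)}{\gamma_1(t+1)^{2/3}}\le C\quad(0\le t\le2\sqrt D).
\end{equation}

Tile $\R^3$ by the cubes $a+[-1,1]^3$ with $a\in2\Z^3$, and give them signs in a checkerboard pattern. On the cube centered at $a$, put $\varphi(y)=\pm\psi(|y-a|_\infty)$, using the sign of the cube. This function vanishes on the faces, so it is continuous. It is semialgebraic on each cube and has the required reflection symmetries. At a uniformly random point of $[0,2]^3$, the radius $|y-a|_\infty$ has density $3r^2$. So $\varphi$ has density $q$, and $\E|\nabla\varphi|^2\le243$ by \eqref{eq:derivs}.

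Let $\Phi_0(y^1,\dots,y^D)=(\varphi(y^1),\dots,\varphi(y^D))$ for $y^i\in\R^3$. We take $\Phi=I\circ\Phi_0$, where $I:\R^D\to\Sym_N$ is a linear isometry to be chosen.

\begin{subclaim}
Property {\rm(b)} holds for every $I$.
\end{subclaim}
\begin{subproof}
Let $\nu_1$ be area measure on the faces of the tiling, normalized to have mean density 1. Almost every point $z$ of a face belongs to one positive and one negative cube, with centers $a_+$ and $a_-$. Consider the path
\[
t\longmapsto a_\pm+\rho(|t|)(z-a_\pm)\qquad(|t|\le t_*),
\]
where the sign is that of $t$. It is continuous, it stays in $z+[-1,1]^3$, and $\varphi$ equals $t$ along it. By \eqref{eq:derivs} it is $C$-Lipschitz for $|t|\le2\sqrt D$. If $t$ has density $q$, then $\rho(|t|)$ has density $3r^2$. So the image of $\nu_1\times q\,dt$ is Lebesgue measure.

Let $\nu$ be the product of $D$ copies of $\nu_1$, and let $\sigma_z$ be the product of the corresponding paths, applied to the coordinates of $I^{-1}x$. A product of $C$-Lipschitz maps is $C$-Lipschitz. The last assertion of (b) follows from $\gamma_1\le q$.
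\end{subproof}

\begin{subclaim}
Property {\rm(a)} holds for some $I$.
\end{subclaim}
\begin{subproof}
Choose $I$ uniformly at random. The zero set of $\Phi_0$ has codimension $D$ and can be ignored. Partition the rest of $[0,2]^n$ into finitely many smooth strata on which $\Psi=\Phi_0/|\Phi_0|$ is smooth, and stratify $\Delta_p\cap S^{D-1}$ as well. For almost every $I$, the map $I\Psi$ on each stratum is transverse to each stratum of the target set. So only the top-dimensional strata contribute to $\Hm^{n-2}(\Sigma)$.

For fixed $y$, the point $I\Psi(y)$ is uniform on the sphere. Given that point, $I$ is a uniformly distributed isometry between the two tangent spaces. The coarea formula on $\{(y,I)\mid I\Psi(y)\in\Delta_p\}$ therefore gives the usual Poincar\'e formula (compare \cite{Ho}),
\[
\E\,\Hm^{n-2}(\Sigma\cap[0,2]^n)=v_p\frac{\Hm^{D-3}(S^{D-3})}{\Hm^{D-1}(S^{D-1})}\int_{[0,2]^n}\E\,|d\Psi^*e_1\wedge d\Psi^*e_2|\,dy ,
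\]
where $e_1,e_2$ is a random orthonormal pair tangent to the sphere at $\Psi(y)$. The ratio of sphere volumes is $(D-2)/(2\pi)$. With Hilbert--Schmidt norms, the integrand is at most $|d\Psi|^2/(D-1)$, and $|d\Psi|\le|d\Phi_0|/|\Phi_0|$.

It remains to bound the mean of $|d\Phi_0|^2/|\Phi_0|^2$ over the cube by an absolute constant. The coordinates $\varphi_i$ of $\Phi_0$ are independent, so this mean is at most $243\,D\,\E\big[(\varphi_2^2+\dots+\varphi_D^2)^{-1}\big]$. The arithmetic--geometric mean inequality and H\"older's inequality give
\[
\E\big[(\varphi_2^2+\dots+\varphi_D^2)^{-1}\big]\le\frac{\big(\E|\varphi|^{-2/(D-1)}\big)^{D-1}}{D-1}\le\frac{\big(\E|\varphi|^{-1/2}\big)^4}{D-1}\le\frac CD ,
\]
where the last step uses $q\le2\gamma_1$.
\end{subproof}

The two claims prove the lemma.
\end{proof}

\begin{theorem}\label{thm:eigen}
If $n=3N(N+1)/2$ with $N\ge20$, then $\Gamma(n-3,n)\ge c\log N$.
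\end{theorem}
\begin{proof}
Take $p$ from Lemma \ref{lem:disks}, and $\Phi$ and $\Sigma$ from Lemma \ref{lem:flat}. Use Theorem \ref{thm:OS} to triangulate $[0,2]^n$ so that its faces and its intersection with $\Sigma$ are subcomplexes. By reflection we obtain a triangulation of the torus $\mathbb T=\R^n/8\Z^n$ in which $\Sigma$ is a subcomplex.

The parity of the image of a loop under $\Phi$ defines a class in
\[
H^1(\mathbb T\setminus\Sigma;\Z/2)\cong H_{n-1}(\mathbb T,\Sigma;\Z/2).
\]
Represent it by a sum $B$ of $(n-1)$-simplices, and lift $B$ to $\R^n$. Modulo 2, the boundary of $B$ lies in $\Sigma$. A loop $\beta$ in $\R^n\setminus\Sigma$ transverse to $B$ crosses it an odd number of times exactly when $\Phi\circ\beta$ is odd. Let $Y_R=\partial B_R$ as in Lemma \ref{lem:trunc}. For large $R$, Lemma \ref{lem:flat}(a) gives
\begin{equation}\label{eq:eigsize}
\mass_2(Y_R)\le CN(2R)^n .
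\end{equation}

Let $Z$ be congruent to $Y_R$. On the event $E_\tau$, put $F_{\tau,z}=\sigma_z\circ f_\tau$. Let $\chi_\epsilon$ be the uniform probability density on the ball of radius $\epsilon$ about the origin of $\R^n$. We estimate in two ways the weighted average
\[
\mathcal L_\epsilon=\sum_\tau b_\tau\int_{Q_{R-2}}\E\Big[1_{E_\tau}\int\chi_\epsilon\,\big|\lk\big(Z,(F_{\tau,z})_\#\partial\disk\big)\big|\Big]\,d\nu(z).
\]

\begin{subclaim}
$\liminf_{\epsilon\downarrow0}\mathcal L_\epsilon\ge cN(\log N)(2R)^n$ for large $R$.
\end{subclaim}
\begin{subproof}
By Lemma \ref{lem:disks}(b), the boundary of $F_{\tau,z}$ is $4\beta$, where $\beta$ is a piecewise smooth loop in $Q_{R-1}\setminus\Sigma$ and $\Phi\circ\beta$ is odd. For small $h$, the loop $\beta+h$ lies in $Q_R$ and is homotopic to $\beta$ off $\Sigma$. By Lemma \ref{lem:link}(a), $\lk(Y_R,\beta)(h)$ is odd for almost every small $h$. Since $Z$ is congruent to $Y_R$, so is $\lk(Z,\beta)(h)$. Hence $|\lk(Z,4\beta)|\ge4$ almost everywhere near the origin. Fatou's lemma gives
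\[
\liminf_{\epsilon\downarrow0}\mathcal L_\epsilon\ge2\,\nu(Q_{R-2})\sum_\tau b_\tau ,
\]
and Lemma \ref{lem:disks}(a) proves the claim.
\end{subproof}

\begin{subclaim}
$\mathcal L_\epsilon\le C\mass(Z)$ for every $\epsilon>0$.
\end{subclaim}
\begin{subproof}
Apply Lemma \ref{lem:link}(b), and move the integrals over $w\in\disk$ and $d\|Z\|(y)$ to the outside. It suffices to bound the remaining integrand by $C$ for fixed $w$ and $y$.

Let $e_1,e_2$ be orthonormal normals to $Z$ at $y$. For each $z$, define vector fields almost everywhere on $\mathcal B$ by
\[
\xi_1(x)=\chi_\epsilon(y-\sigma_z(x))\,d\sigma_z(x)^*e_1,\qquad\xi_2(x)=d\sigma_z(x)^*e_2 .
\]
The point $f_\tau(w)$ has law $\gamma$, so almost surely on $E_\tau$ the map $\sigma_z$ is differentiable there. The chain rule gives
\[
\chi_\epsilon(y-F_{\tau,z})\,|\vec Z(y)\wedge\partial_1F_{\tau,z}\wedge\partial_2F_{\tau,z}|
=\big|\big\langle(\xi_1\wedge\xi_2)(f_\tau),\,\partial_1f_\tau\wedge\partial_2f_\tau\big\rangle\big|
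\]
at $w$. By Lemmas \ref{lem:disks}(c) and \ref{lem:flat}(b), the remaining integrand is at most
\[
C\int\!\!\int_{\mathcal B}\chi_\epsilon(y-\sigma_z(x))\,d\gamma(x)\,d\nu(z)\le C\int_{\R^n}\chi_\epsilon=C .
\]
\end{subproof}

The claims give $\NO(Y_R)\ge cN(\log N)(2R)^n$. Compare this with \eqref{eq:eigsize}. The theorem follows from Lemma \ref{lem:NO} for large $N$, and from $\Gamma\ge1$ for the remaining $N$.
\end{proof}

\subsection{The flat norm}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, whenever $1\le d\le n-2$, some nonzero integral $d$-current $T$ in $\R^n$ satisfies
\[
\F_\Z(T)\ \ge\ c\left(\sqrt{\min\{d,n-d\}}+\log d\right)\F_\Z(2T).
\]
In particular, \eqref{eq:intro} holds. If $d\le n-3$, then $T$ can be taken to be a cycle, and the same inequality holds with $\fil$ in place of $\F_\Z$.
\end{theorem}
\begin{proof}
Let $2\le m\le n-2$. Apply Theorem \ref{thm:product} with $K=\lfloor\min\{m,n-m\}/2\rfloor$. If $m$ is large enough, also apply Theorem \ref{thm:eigen} with the largest $N$ such that $3N(N+1)/2-2\le m$. Lemma \ref{lem:mono} raises both examples to dimensions $(m-1,n)$, so
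\begin{equation}\label{eq:gamma}
\Gamma(m-1,n)\ge c\left(\sqrt{\min\{m,n-m\}}+\log m\right).
\end{equation}

For $d=1$ the first assertion follows from \eqref{eq:trivial}. For $d\ge2$, let $A$ be a nonzero integral $(d-1)$-cycle. Let $U$ and $V$ be least mass integral fillings of $A$ and $2A$, and write $2U=V+\partial W$ with $W$ integral. Let $T$ be $U$ scaled by a factor $\epsilon$. In any integral decomposition $T=X+\partial S$, the current $X$ fills $\partial T$. Therefore
\[
\F_\Z(T)\ge\epsilon^d\fil(A),\qquad\F_\Z(2T)\le\epsilon^d\fil(2A)+\epsilon^{d+1}\mass(W).
\]
Choose $A$ using \eqref{eq:gamma} with $m=d$, and then take $\epsilon$ small. This proves the first assertion, and \eqref{eq:intro} follows from \eqref{eq:trivial}.

If $d\le n-3$, then \eqref{eq:gamma} with $m=d+1$ gives a $d$-cycle $T$ satisfying the inequality for $\fil$. Scale it into the unit ball. For an integral cycle in that ball, $\F_\Z=\fil$. Indeed, a decomposition $X+\partial S$ can be projected onto the ball without increasing its cost, and the cone over $X$ then fills $X$ with mass at most $\mass(X)$. So the inequality holds for $\F_\Z$ as well.
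\end{proof}

Together with Proposition \ref{prop:codim1}, this determines the codimensions in which the gap is bounded independently of the dimension.

\begin{corollary}\label{cor:codim}
For $k\ge1$, we have $\sup_{d\ge1}G(d,d+k)<\infty$ if and only if $k=1$.
\end{corollary}

\section{Discussion}

The exact order of growth of $G(d,n)$ remains open. The two constructions suggest asking whether $G(d,n)\le C\sqrt n$ for all $d$, and whether $G(n-2,n)\le C\log n$. We have proved neither.

Two other cases lie outside Theorem \ref{thm:main}. It gives no growth when $d$ is fixed and $n\to\infty$. Also, its codimension 2 currents have nonzero boundary, and we do not know whether the flat norm gap for \emph{cycles} of codimension 2 is bounded independently of $n$.

\end{document}
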